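\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof of the distance query bound for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Krivelevich and Zhukovskii proved that, for $p$ away from the thresholds at which the diameter changes, the random graph $G(n,p)$ of constant diameter $d\geq 3$ can with high probability be reconstructed from $O(n^{4-d}p^{2-d})$ adaptive distance queries, and that this is optimal. We give a short new proof of the upper bound. Our algorithm covers the vertex set by balls with random centres, repeats this a bounded number of times, and then queries every pair that is still undecided. The analysis consists of one breadth-first exposure and a second moment calculation. It yields an explicit constant, and it also applies to growing diameter.
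\end{abstract}

\section{Introduction}

How many distances must be measured in order to identify an unknown graph? This question arose in network discovery~\cite{BEE06}. In the worst case the answer is quadratic in the number of vertices, even for trees~\cite{RS}, but for random graphs it can be much smaller.

Let $G$ be a hidden graph on $[n]:=\{1,\ldots,n\}$. A \emph{query} is a pair of vertices $\{x,y\}$, and its answer is their distance $d(x,y)$ in $G$. A set $\mathcal{Q}$ of queries \emph{reconstructs} $G$ if no other graph on $[n]$ gives the same answers on $\mathcal{Q}$. The smallest size of such a set is the \emph{query complexity} of $G$. An \emph{adaptive} algorithm may use earlier answers to choose its next query. The graph $G$ is \emph{$q$-reconstructible by} an algorithm $\mathtt{A}$ if, on input $G$, the algorithm makes at most $q$ queries and these reconstruct $G$.

Krivelevich and Zhukovskii~\cite{KZ} found the order of magnitude that the query complexity of $G(n,p)$ has whp\footnote{With probability tending to $1$ as $n\to\infty$.} when the diameter is bounded and $p$ is not too close to a point where the diameter changes. Their lower bound is a brief counting argument, and the difficulty lies in the upper bound. The purpose of this note is to give a simpler proof of that bound.

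\paragraph{Related work.}

Kannan, Mathieu, and Zhou~\cite{KMZ} reconstructed connected graphs of bounded degree with $\tilde O(n^{3/2})$ queries. Buraczewski and Gawrychowski~\cite{BG} recently improved this to $n^{4/3+o(1)}$.

For random regular graphs of constant degree, Mathieu and Zhou~\cite{MZ} showed that $O(n\log^2n)$ queries suffice in expectation. Their algorithm measures the distances from a few random vertices to all vertices, discards the pairs that the triangle inequality shows to be non-adjacent, and queries the remaining pairs. Bastide~\cite{Bastide} proved that the same algorithm reconstructs $G(n,p)$ with $O((np)^2n\log n)$ queries in expectation when $2000\log n/n\leq p\leq n^{-1/2-\varepsilon}$. This reaches much sparser graphs than~\cite{KZ}, but it does not give the optimal order in the range studied there. The only earlier proof of the optimal bound that we know is the original one.

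\paragraph{Our contribution.}

We give a new proof of the main result of~\cite{KZ}, with an explicit constant.

\begin{theorem}
\label{th:upper}
Fix an integer $k\geq 1$ and $\varepsilon>0$. Suppose that
$$
n^{-1+\varepsilon}<p<n^{-k/(k+1)-\varepsilon},
$$
and put $C=4/\varepsilon$ and $q=\lfloor C/(n^{k-2}p^k)\rfloor$. There is a deterministic adaptive algorithm $\mathtt{A}$ such that whp $G_n\sim G(n,p)$ is $q$-reconstructible by $\mathtt{A}$.
\end{theorem}

In~\cite{KZ} the constant is written as $C(k)$, with $\varepsilon$ fixed beforehand. The proof there takes $C\gg 1/\varepsilon$ (see Sections~3 and~3.2 of the arXiv version), so that constant depends on $\varepsilon$, as ours does. Ours does not depend on $k$.

For completeness we include the matching lower bound. Both its statement and its proof are due to Krivelevich and Zhukovskii.

\begin{theorem}
\label{th:lower}
Fix an integer $k\geq 1$. If $p=o(1)$ and $n^{k+1}p^{k+2}-2\ln n\to\infty$, then whp the query complexity of $G_n\sim G(n,p)$ is at least $\frac{1-o(1)}{2(k+1)n^{k-2}p^k}$.
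\end{theorem}

When both theorems apply, the diameter is whp $d=k+2$, and so the query complexity is whp $\Theta(n^{4-d}p^{2-d})$.

Krivelevich and Zhukovskii asked whether their adaptive bound extends to growing diameter. Our proof does not need $k$ and $\varepsilon$ to be constant, and so it gives the following partial answer.

\begin{theorem}
\label{th:growing}
The conclusion of Theorem~\ref{th:upper}, with the same $C=4/\varepsilon$, holds for all $k=k(n)\geq1$, $\varepsilon=\varepsilon(n)$ and $p=p(n)$ such that, for large $n$,
\begin{equation}
\label{eq:assumptions}
np\geq n^{\varepsilon},\qquad (np)^{k+1}\leq n^{1-\varepsilon},\qquad n^{\varepsilon}\geq\ln^9 n.
\end{equation}
\end{theorem}

The hypotheses of Theorem~\ref{th:upper} imply~\eqref{eq:assumptions}, so we prove Theorems~\ref{th:upper} and~\ref{th:growing} together.

\paragraph{Proofs outline.}

Call $x$ a \emph{witness} for a pair $\{u,v\}$ if one of $d(x,u)$ and $d(x,v)$ is at most $k$ and the other is at least $k+2$. A pair with a witness is non-adjacent. We need only one fact about $G_n$ beyond its maximum degree: for every non-adjacent pair, all but an $n^{-\varepsilon/3}$ fraction of the union of the two $k$-balls consists of witnesses.

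The algorithm draws random vertices one at a time, and queries each vertex $v$ against them until one lands in the $k$-ball of $v$. This takes about $n/(np)^k$ queries per vertex. The first vertex to land in the ball of $u$ or of $v$ is queried against both, and it is uniformly distributed on the union of the two balls. So a non-edge escapes detection with probability at most $n^{-\varepsilon/3}$. After $\lceil3/\varepsilon\rceil$ repetitions, so few pairs remain that we can query them all.

Several ingredients are borrowed. Witnesses and the final querying of the remaining pairs come from~\cite{MZ}. The use of the distances $k$ and $k+2$, and the idea of retiring a vertex once it is close to sampled vertices, come from~\cite{KZ}. The covering by random balls, and its analysis through the first centre that reaches either of two points, are modelled on the random partitions of C\u{a}linescu, Karloff, and Rabani~\cite{CKR}. Witnesses are found by exploring the neighbourhoods of two vertices in~\cite{Bastide,KZ,MZ} as well. We give one of the two vertices a head start of one step, which reduces each layer of the exploration to a single binomial variable.

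The simplification has two sources. First, the proof in~\cite{KZ} finds a witness for every pair that is not queried. For this it excludes a family of dense subgraphs built from disjoint paths, and it certifies the edges by a further argument. We need each non-edge to be detected only with good probability, and we query the edges directly. Second, \cite{KZ} controls the number of unretired vertices through logarithmically many stages, using hypergeometric tail bounds and a bounded difference inequality. We fix the graph first, after which the cost is a sum of geometric variables whose second moment can be written down.

\paragraph{Structure of the paper.}

Section~\ref{sc:properties} establishes the two properties of $G_n$ that the algorithm needs. Section~\ref{sc:upper} proves the upper bounds, and Section~\ref{sc:lower} the lower bound. Section~\ref{sc:open} contains two open questions.

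\section{Properties of random graphs}
\label{sc:properties}

We write $N_r(v)$ for the set of vertices at distance at most $r$ from $v$. We use the Chernoff bound in the following form~\cite[Corollary 2.3]{JLR}: for a binomial variable $Y$ and $0<\gamma\leq1$,
\begin{equation}
\label{eq:chernoff}
\PP\bigl(|Y-\EE Y|\geq\gamma\,\EE Y\bigr)\leq 2e^{-\gamma^2\EE Y/3}.
\end{equation}

In this section and the next, we assume~\eqref{eq:assumptions} and take $n$ large. Put
$$
D:=np,\qquad \eta:=n^{-\varepsilon/3},\qquad \delta:=\frac{\eta}{3k},\qquad b:=\bigl((1+\delta)D\bigr)^k.
$$
By~\eqref{eq:assumptions} we have $(k+2)\varepsilon\leq1$, so $\varepsilon\leq1/3$ and $k\leq1/\varepsilon=o(\ln n)$. It follows that
\begin{equation}
\label{eq:parameters}
\eta=o(1),\qquad b=(1+o(1))D^k,\qquad \delta^2D\geq\frac{n^{\varepsilon/3}}{9k^2}\gg\ln n,\qquad pb=O(n^{-\varepsilon})=o(\delta).
\end{equation}

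\begin{claim}
\label{cl:properties}
Whp $G_n\sim G(n,p)$ has the following properties:
\begin{itemize}
\item[$\mathbf{P1}$] $|N_1(v)|\leq(1+\delta)D$ for every $v$, and consequently $|N_k(v)|\leq b$ for every $v$;
\item[$\mathbf{P2}$] $|N_k(v)\setminus N_{k+1}(u)|\geq(1-\eta)b$ for all distinct non-adjacent $u,v$.
\end{itemize}
\end{claim}

\begin{proof}
Each degree is dominated by $\mathrm{Bin}(n,p)$. By~\eqref{eq:chernoff} and~\eqref{eq:parameters}, it exceeds $(1+\delta/2)D$ with probability $n^{-\omega(1)}$. Since $\delta D/2\geq1$, the union bound gives $\mathbf{P1}$.

For $\mathbf{P2}$, fix distinct vertices $u,v$. Let $B_{-1}:=\{u\}$ and, for $j\geq0$, let
$$
B_j:=N_j(v)\cup N_{j+1}(u),\qquad A_j:=\{x:\ d(v,x)=j,\ d(u,x)\geq j+2\}\subseteq B_j\setminus B_{j-1}.
$$
Expose the graph breadth-first: at stage $j=0,1,\ldots$, reveal all pairs that meet $B_{j-1}$. This determines $B_j$ and $A_j$. The vertices outside $B_j$ have no neighbours in $B_{j-1}$, and the pairs joining them to $B_j\setminus B_{j-1}$ are still unexposed.

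Condition on the outcome of stage $j$, and suppose that $|B_j|\leq2b$ and $A_j\neq\varnothing$. Let $Y$ count the vertices $x\notin B_j$ that have exactly one neighbour in $B_j$, with this neighbour lying in $A_j$. Such an $x$ is at distance $j+1$ from $v$. It neither belongs to $N_{j+1}(u)$ nor has a neighbour there, so $d(u,x)\geq j+3$. Hence $|A_{j+1}|\geq Y$. The variable $Y$ is binomial, and
$$
\EE Y\geq(n-|B_j|)\,|A_j|\,p\,(1-p)^{|B_j|}\geq\bigl(1-2p|B_j|\bigr)D|A_j|\geq(1-\delta)D|A_j|,
$$
where we used $1/n\leq p$ and $pb=o(\delta)$. By~\eqref{eq:chernoff} with $\gamma=\delta$, with probability $1-n^{-\omega(1)}$ we have
\begin{equation}
\label{eq:growth}
|A_{j+1}|\geq(1-2\delta)D|A_j|.
\end{equation}
This inequality is trivial when $A_j=\varnothing$. By the union bound, whp it holds for all $u\neq v$ and $0\leq j<k$ such that $|B_j|\leq2b$. Under $\mathbf{P1}$, the last condition is satisfied for every $j<k$.

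If $u$ and $v$ are non-adjacent, then $A_0=\{v\}$. Iterating~\eqref{eq:growth} gives
\[
|N_k(v)\setminus N_{k+1}(u)|\geq|A_k|\geq\bigl((1-2\delta)D\bigr)^k\geq(1-3\delta)^kb\geq(1-\eta)b.\qedhere
\]
\end{proof}

The following result of Bollob\'as~\cite{Bol} is needed only for the lower bound.

\begin{thm}
\label{th:diameter}
If $d\geq2$ is fixed and $n^{d-1}p^d-2\ln n\to\infty$, then whp $G(n,p)$ has diameter at most $d$.
\end{thm}

\section{Proof of Theorems~\ref{th:upper} and~\ref{th:growing}}
\label{sc:upper}

We first describe a randomised algorithm. Its basic step is the following procedure.

\begin{quote}
\textbf{Sweep.} Declare all vertices active, and draw $x_1,x_2,\ldots$ independently and uniformly from $[n]$. At step $t$, query $d(x_t,v)$ for every active $v$, and deactivate those $v$ for which the answer is at most $k$. Stop when no vertex is active.
\end{quote}

Repeated queries and the trivial queries $d(v,v)$ are included in the count. A sweep \emph{clears} a pair $\{u,v\}$ if it queries both $d(x,u)$ and $d(x,v)$ for some witness $x$ of this pair.

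\begin{quote}
\textbf{Algorithm.} Perform $M:=\lceil3/\varepsilon\rceil$ independent sweeps. Then query every pair that has not been cleared.
\end{quote}

These queries always reconstruct the hidden graph. Indeed, a cleared pair is non-adjacent in every graph that gives the same answers, and every other pair is queried directly. It remains to count the queries.

Fix any graph $G$ with properties $\mathbf{P1}$ and $\mathbf{P2}$. Until the last paragraph of the proof, probabilities refer only to the choices of the algorithm, and all asymptotic estimates are uniform in $G$. We use two lemmas, which are proved in Sections~\ref{sc:clear} and~\ref{sc:cost}.

\begin{lemma}
\label{lm:clear}
A sweep clears any given non-edge of $G$ with probability at least $1-\eta$.
\end{lemma}

\begin{lemma}
\label{lm:cost}
The number $T$ of queries in a sweep has mean $(1+o(1))n^2/b$ and variance $o(n^4/b^2)$.
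\end{lemma}

By Lemma~\ref{lm:cost} and Chebyshev's inequality, whp the $M$ sweeps make $(1+o(1))Mn^2/D^k$ queries in total. By Lemma~\ref{lm:clear}, the expected number of non-edges cleared by no sweep is at most $n^2\eta^M\leq n$. By Markov's inequality, whp there are at most $nD$ of them. By $\mathbf{P1}$, the graph has at most $nD$ edges. So whp the final step makes at most $2nD$ queries, and this is $o(n^2/D^k)$ since $D^{k+1}=o(n)$. As $M\leq 3/\varepsilon+1\leq10/(3\varepsilon)$, whp the total number of queries is at most
$$
(1+o(1))\frac{Mn^2}{D^k}\leq\frac{4}{\varepsilon}\cdot\frac{1}{n^{k-2}p^k}.
$$

Now let the hidden graph be $G_n$. By Claim~\ref{cl:properties}, the algorithm exceeds $q$ queries with probability $o(1)$, taken over both $G_n$ and the $M$ random sequences of vertices. By averaging, there is a fixed choice of these sequences, each containing every vertex, for which the probability over $G_n$ alone is $o(1)$. This choice defines the deterministic algorithm $\mathtt{A}$.\qed

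\subsection{Proof of Lemma~\ref{lm:clear}}
\label{sc:clear}

Let $\{u,v\}$ be a non-edge, and let $U:=N_k(u)\cup N_k(v)$. By $\mathbf{P1}$, $|U|\leq2b$. The disjoint sets $N_k(v)\setminus N_{k+1}(u)$ and $N_k(u)\setminus N_{k+1}(v)$ lie in $U$ and consist of witnesses. So by $\mathbf{P2}$, $U$ contains at least $2(1-\eta)b$ witnesses. Both $u$ and $v$ are still active when the first $x_t\in U$ is drawn, so both are queried against it. This $x_t$ is uniform on $U$, and hence is a witness with probability at least $1-\eta$.\qed

\subsection{Proof of Lemma~\ref{lm:cost}}
\label{sc:cost}

Put
$$
\beta_v:=\frac{|N_k(v)|}{n},\qquad\beta_{uv}:=\frac{|N_k(u)\cup N_k(v)|}{n},\qquad\beta:=\frac{(1-\eta)b}{n}.
$$
Every vertex has a non-neighbour by $\mathbf{P1}$, so $\mathbf{P1}$ and $\mathbf{P2}$ give $\beta\leq\beta_v\leq b/n$. We have $T=\sum_vT_v$, where $T_v$ is the first $t$ with $x_t\in N_k(v)$. Since $T_v$ is geometric with mean $1/\beta_v$, we get $\EE T=(1+o(1))n/\beta=(1+o(1))n^2/b$.

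For integers $0\leq s\leq t$,
$$
\PP(T_u>s,\ T_v>t)=(1-\beta_{uv})^s(1-\beta_v)^{t-s}.
$$
Summing this over $s\leq t$, and its symmetric counterpart over $t\leq s$, we obtain
$$
\EE[T_uT_v]=\sum_{s,t\geq0}\PP(T_u>s,\ T_v>t)\leq\frac{1}{\beta_{uv}}\left(\frac1{\beta_u}+\frac1{\beta_v}\right)\leq\frac{2}{\beta_{uv}\,\beta}.
$$
If $u,v$ are distinct and non-adjacent, then $\beta_{uv}\geq2\beta$, as we saw in Section~\ref{sc:clear}. There are at most $2nD=o(n^2)$ other ordered pairs $(u,v)$, and for them $\beta_{uv}\geq\beta$. Therefore $\EE T^2\leq(1+o(1))n^2/\beta^2=(1+o(1))(\EE T)^2$, which gives the variance bound.\qed

\section{Proof of Theorem~\ref{th:lower}}
\label{sc:lower}

We follow~\cite{KZ}. Let $G$ have diameter at most $k+2$, put $L:=\max_v|N_1(v)|$, and suppose that $\mathcal{Q}$ reconstructs $G$. Adding any non-edge to $G$ must decrease the distance of some pair $\{x,y\}\in\mathcal{Q}$, and the new distance is at most $k+1$. The added edge then joins $N_i(x)$ to $N_{k-i}(y)$ for some $0\leq i\leq k$, where the balls are taken in $G$. So each query accounts for at most $(k+1)L^k$ non-edges, and
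$$
|\mathcal{Q}|\geq\frac{\binom n2-|E(G)|}{(k+1)L^k}.
$$
Whp $G_n$ has diameter at most $k+2$ by Theorem~\ref{th:diameter}. By~\eqref{eq:chernoff}, whp it has $L\leq(1+o(1))np$, and hence $o(n^2)$ edges. The theorem follows.\qed

\medskip

Under the hypotheses of Theorem~\ref{th:upper} we also have $|N_{k+1}(v)|\leq L^{k+1}=o(n)$ whp. So the diameter is whp exactly $k+2$ when both theorems apply, as stated in the Introduction.

\section{Open questions}
\label{sc:open}

The constant in Theorem~\ref{th:upper} grows as $\varepsilon\to0$, both here and in~\cite{KZ}, while the constant in Theorem~\ref{th:lower} does not involve $\varepsilon$. Must an adaptive algorithm lose a factor of order $1/\varepsilon$ at $p=n^{-k/(k+1)-\varepsilon}$? We do not know the answer even for $k=1$.

For growing diameter, Theorem~\ref{th:growing} gives $O(\varepsilon^{-1}n^2/(np)^k)$ queries, while the counting argument of Section~\ref{sc:lower} gives a lower bound that carries a factor $1/(k+1)$. It would be interesting to find the correct dependence on $k$.

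\end{document}
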